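\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\rG}{\mathrm G}
\newcommand{\ii}{\mathrm i}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\std}{\mathrm{std}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PGSp}{\mathrm{PGSp}}
\newcommand{\PGSO}{\mathrm{PGSO}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cent}{Z}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{subsection}
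\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{property}[equation]{Property}

\begin{document}

\title[Galois descent for $\rG_2$]{Galois descent and uniqueness of the local Langlands correspondence for $\rG_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Shintani's base change character identities for all tempered $L$-packets of $\rG_2$ over a $p$-adic field, for every $p$. More precisely, for any finite Galois extension $E/F$, the base-changed packet carries a canonical action of $\Gal(E/F)$. The twisted character of each element $\sigma$ is the stable character over $E^\sigma$, composed with the norm.

As a consequence, the local Langlands correspondence for $\rG_2$ is characterized by parabolic induction, stability, base change and ordinary endoscopy. The first three conditions already determine the $L$-parameters if and only if the order of the residue field is not an odd power of $2$. Base change cannot be omitted: the properties listed by Aubert and Xu do not determine the correspondence.
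\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $F$ be a finite extension of $\Q_p$ with residue field of order $q$. Let $G$ be the split group of type $\rG_2$, and $G^\vee=\rG_2(\C)$ its dual group. In its enhanced form, the local Langlands correspondence (LLC) is a bijection
\[
\Irr(G(F))\longrightarrow\Phi_{\mathrm e}(F),\qquad \pi\longmapsto(\varphi_\pi,\rho_\pi).
\]
Here $\Phi_{\mathrm e}(F)$ is the set of conjugacy classes of pairs formed by an $L$-parameter $\varphi\colon W_F\times\SL_2(\C)\to G^\vee$ and an irreducible representation $\rho$ of $S_\varphi=\pi_0(\Cent_{G^\vee}(\varphi))$. The following is known.
\begin{itemize}
\item For $p\ne2,3$, Aubert and Xu \cite{AX} construct such a bijection explicitly; see also \cite{SX}.
\item For all $p$, Gan and Savin \cite{GS2} construct one by theta correspondences, with a possible defect in certain packets when $p=3$.
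\item Takanashi \cite{Tak1,Tak2} removes that defect. He also proves stability, the endoscopic character identities and the formal degree conjecture for the Gan--Savin packets.
\end{itemize}

It remains to say what distinguishes the correspondence from other bijections. The main theorem of Aubert and Xu \cite[Theorem 10.2.1]{AX} asserts that their correspondence has a list of expected properties, and that these properties determine it. We shall see that the second assertion fails as stated, even if one adds endoscopy and formal degrees to the list. The missing property is compatibility with base change. In this article we prove that property for every $p$, and we determine how much it characterizes.

\subsection{Main results}
Unless stated otherwise, $\Pi_\varphi$ denotes the Gan--Savin packet of $\varphi$. For bounded $\varphi$ put
\begin{equation}\label{eq:V}
V_\varphi=\bigoplus_{\pi\in\Pi_\varphi}\pi^{\oplus\dim\rho_\pi},\qquad
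\Theta_\varphi=\sum_{\pi\in\Pi_\varphi}\dim(\rho_\pi)\,\Theta_\pi .
\end{equation}
The restriction of $\varphi$ to a finite extension $L$ of $F$ is written $\varphi_L$.

Let $E/F$ be a finite Galois extension with group $\Gamma$, and let $\sigma\in\Gamma$ have order $d$. We call $\delta\sigma\in G(E)\rtimes\Gamma$ \emph{regular} if $(\delta\sigma)^d\in G(E)$ is regular semisimple. The geometric conjugacy class of $(\delta\sigma)^d$ then meets $G(E^\sigma)$ in a stable class, the norm $\cN(\delta\sigma)$.

\begin{theorem}\label{thm:descent}
Let $E/F$ be any finite Galois extension of $p$-adic fields, with group $\Gamma$, and let $\varphi$ be a bounded $L$-parameter for $G(F)$. Then $V_{\varphi_E}$ extends to a representation $\widetilde V$ of $G(E)\rtimes\Gamma$, unique up to isomorphism, such that
\begin{equation}\label{eq:shintani}
\Theta_{\widetilde V}(\delta\sigma)=\Theta_{\varphi_{E^\sigma}}\bigl(\cN(\delta\sigma)\bigr)
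\qquad\text{for all regular }\delta\sigma\in G(E)\rtimes\Gamma .
\end{equation}
For any $\Gamma$-invariant generic character, $\Gamma$ acts trivially on the line of Whittaker functionals of $\widetilde V$.
\end{theorem}

For cyclic $E/F$, this is the Shintani identity for $\rG_2$. There is no restriction on $p$, on the depth of $\varphi$, or on the degree and ramification of $E/F$.

By a \emph{system of correspondences} over $F$ we mean a bijection $\Irr(G(L))\to\Phi_{\mathrm e}(L)$ for each finite extension $L$ of $F$. The four properties named in the next theorem are stated in \S\ref{sec:properties}.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro-unique}
Let $F$ be any $p$-adic field.
\begin{enumerate}
\item The Gan--Savin correspondences form the only system that satisfies parabolic induction, atomic stability, base change and endoscopy.
\item The first three properties determine the maps $\pi\mapsto\varphi_\pi$ if and only if $q$ is not an odd power of $2$.
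\item Without base change, the remaining properties do not determine these maps, even together with the formal degree formula.
\end{enumerate}
\end{theorem}

In particular, for odd $p$ the parameters are characterized by conditions that involve no group other than $\rG_2$ and its Levi subgroups.

We now discuss the relation with earlier work.
\begin{enumerate}
\item Gan and Savin characterize their map through theta lifts, and they point out in \cite[\S1]{GS2} that an intrinsic characterization is lacking. The general problem is \cite[Question 2.1]{Kal1}. Takanashi describes the packets through triality on $\PGSO_8$. Bertoloni Meli and Youcis \cite{BMY} characterize supercuspidal correspondences for certain other groups by the Scholze--Shin equations. Like them, we use stability and endoscopy to reduce part (1) to singleton packets.
\item The global approach to Shintani identities is that of Langlands, Arthur--Clozel and Labesse \cite{Lan,AC,Lab}. It needs a special case of Arthur's multiplicity formula (Proposition \ref{prop:mult}). We obtain this from the triality identities of \cite{Tak1} and the work of B.~Xu \cite{Xu1,Xu2}, and claim no novelty for it. The globalization argument is adapted from \cite{SV,ILM}. The global method reaches nilpotent $\Gamma$, and we pass to all $\Gamma$ by Brauer's characterization of characters.
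\item The exception in part (2) is an analogue of the ambiguity for octahedral representations of $\GL_2$ that appears in \cite{Lan}.
\item Theorem \ref{thm:descent} concerns the principal endoscopic datum of $G(E)\rtimes\sigma$. We do not treat the other twisted identities predicted in \cite{Kal2}, nor base change in positive characteristic. We also do not prove that the parameters of \cite{AX} and \cite{GS2} agree. Part (2) reduces that question to atomic stability and base change for the explicit packets.
\end{enumerate}
We use the preprint \cite{Tak1}. Like it, we rely on Arthur's classification \cite{Art} and on the stabilization of the twisted trace formula \cite{MW}, whose remaining inputs are supplied by the preprints \cite{AGIKMS,HD}.

\medskip\noindent{\sc Notation.}
Finite extensions of $F$ are taken in a fixed algebraic closure. Parameters are considered up to conjugacy. We write $\std$ for the $7$-dimensional representation of $G^\vee$, $T^\vee$ for a maximal torus of $G^\vee$, $U$ for the standard maximal unipotent subgroup of $G$, and $\ii_P^G$ for normalized parabolic induction. We put $H=\PGSO_8$. Its pinned automorphisms form a group $S_3$, in which we fix an element $\theta$ of order $3$. The fixed points of $S_3$ in $H^\vee=\Spin_8(\C)$ form $G^\vee$.

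\section{Review on the correspondence and on endoscopy}

\subsection{Parameters and packets}
Let $L$ be a $p$-adic field. A parameter is \emph{discrete} if its centralizer is finite. In that case $\varphi(W_L)$ is a finite solvable group. We use the following results of Gan--Savin and Takanashi.

\begin{enumerate}
\item[(A1)] Two parameters, or two semisimple elements of $G^\vee$, are conjugate if their images under $\std$ are conjugate \cite[Lemma 2.4]{GS2}.

\item[(A2)] If $\varphi$ is not discrete, then $|S_\varphi|\le2$. If $\varphi$ is discrete and factors through a representation $r$ into $\SL_3(\C)$, then $r$ is irreducible, and $S_\varphi$ is $S_3$ or $\mu_3$ according as $r$ is self-dual or not. For all other discrete $\varphi$, the group $S_\varphi$ is an elementary abelian $2$-group. See \cite[Lemma 2.4, \S3.4]{GS2} and \cite[\S2]{Tak1}.

\item[(A3)] The correspondence is a bijection, is natural for isomorphisms of local fields, and has Property \ref{P1} below. A bounded packet has exactly one generic member. If a bounded $\varphi$ comes from a tempered representation $\pi_M$ of a Levi subgroup $M\simeq\GL_2$, then $V_\varphi=\ii_P^G\pi_M$. If $\pi$ is a subquotient of $\ii_P^G\pi_M$ with $P$ proper and $\pi_M$ irreducible, then $\varphi_\pi$ and $\varphi_{\pi_M}$ have the same infinitesimal parameter in $G^\vee$. See \cite[Main Theorem, \S3.4]{GS2}, \cite[\S3.5]{GS1} and \cite{Tak1}.

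\item[(A4)] For bounded $\varphi$, the character $\Theta_\varphi$ is stable. For discrete $\varphi$ and $1\ne s\in S_\varphi$, the virtual character $\Theta^s_\varphi=\sum_{\pi\in\Pi_\varphi}\tr\rho_\pi(s)\,\Theta_\pi$ is the transfer of the stable character attached to $(\varphi,s)$ on the endoscopic group $\SO_4$ or $\PGL_3$. This is part of the first main theorem of \cite{Tak1}.
\end{enumerate}

\begin{lemma}\label{lem:atomic}
Every stable linear combination of discrete series characters of $G(L)$ is a linear combination of the $\Theta_\varphi$ with $\varphi$ discrete.
\end{lemma}

\begin{proof}
Write the combination as $\sum b_{\varphi,s}\Theta_\varphi^s$, where $s$ runs over the conjugacy classes of $S_\varphi$ and $\Theta^1_\varphi=\Theta_\varphi$. Let $\gamma$ be elliptic regular with centralizer $T$. Since $H^1(L,G)=1$, the conjugacy classes in the stable class of $\gamma$ are indexed by $H^1(L,T)$. For $s\ne1$, the transfer factors transform under this group by non-trivial characters, because $T$ is anisotropic. So $\Theta^s_\varphi$ has average zero on the stable class. The combination therefore equals $\sum b_{\varphi,1}\Theta_\varphi$ on the elliptic set, where discrete series characters are linearly independent.
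\end{proof}

\subsection{Twisted transfer}\label{sec:transfer}
Let $L$ be a $p$-adic field or $\C$. We consider three twisted spaces over $L$: the group $G$ itself, $H\rtimes\theta$, and $(\Res_{E/L}G)\rtimes\sigma$, where $E$ is a cyclic \'etale $L$-algebra with generator $\sigma$. Each has exactly one endoscopic datum whose dual group is of type $\rG_2$. We call it \emph{principal}; its group is $G$. We write $\tilde f\rightsquigarrow f$ if $f$ is a transfer of $\tilde f$ to the principal datum, normalized as in \cite[I.2.4]{MW}. We need the following facts.

\begin{enumerate}
\item[(B1)] Transfer exists and commutes with constant terms \cite[I.2--I.4]{MW}, so character identities may be parabolically induced. In particular, a principal series of $G$ transfers to the twisted character of the corresponding principal series, with its natural extension. If $E=L^d$, then $f_1\otimes\dots\otimes f_d$ has the same endoscopic transfers as the convolution of the $f_i$. By the Weyl integration formulas, \eqref{eq:shintani} holds on $G(E)\sigma$ if and only if $\tr\widetilde V(\tilde f)=\Theta_{\varphi_{E^\sigma}}(f)$ whenever $\tilde f\rightsquigarrow f$.

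\item[(B2)] Transfer identifies the space of orbital integrals of cuspidal functions with the direct sum, over the elliptic data, of the spaces of cuspidal stable orbital integrals invariant under the automorphisms of the datum. The sum is orthogonal for the elliptic inner product, and on each summand transfer multiplies that product by a constant \cite[I.4.11--I.4.17]{MW}.

\item[(B3)] Let $L$ be $p$-adic and $\varphi$ bounded. Lift the generic member of $\Pi_\varphi$ by theta correspondence to $\PGSp_6$ and then to $H$. Let $\Pi^H_\varphi$ be the packet of \cite{Xu1} that contains the result. Every $\Sigma\in\Pi_\varphi^H$ extends to $H(L)\rtimes S_3$. The restriction $\widetilde\Sigma$ of such an extension to $H(L)\rtimes\langle\theta\rangle$ is independent of the choice, and
\[
\sum_{\Sigma\in\Pi^H_\varphi}\tr\widetilde\Sigma(\tilde f)=\Theta_\varphi(f)\qquad\text{whenever }\tilde f\rightsquigarrow f .
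\]
See the first main theorem and \S\S5--6 of \cite{Tak1}.
\end{enumerate}

\begin{lemma}\label{lem:surj}
Every test function on $G(L)$ is a transfer of a test function on $H(L)\rtimes\theta$.
\end{lemma}

\begin{proof}
We argue as in \cite[Corollary 2.1.2]{Art}. The space of orbital integrals on $H\rtimes\theta$ and the space of stable orbital integrals on $G$ are filtered by the vanishing of constant terms. The graded pieces are the Weyl-invariant cuspidal spaces of the Levi subspaces and Levi subgroups respectively; see \cite[I.4]{MW}, and \cite[IV.3]{MW} for archimedean functions finite under a maximal compact subgroup. The $\theta$-stable standard Levi subgroups of $H$ correspond bijectively to the standard Levi subgroups of $G$, with the same Weyl groups. On each graded piece, transfer is the projection in (B2) onto the summand of the principal datum of the Levi subspace. The automorphisms of this datum act trivially. So transfer is onto on each graded piece, hence onto.
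\end{proof}

\section{The Galois side for $\rG_2$}

We recall some facts about $G^\vee$; see for instance \cite[\S5]{AX}. The centralizer of a non-trivial semisimple element is $T^\vee$, $\GL_2(\C)$, $\SL_3(\C)$ or $\SO_4(\C)$. The last occurs exactly for involutions. Two classes of homomorphisms $\SL_2(\C)\to G^\vee$ have finite centralizer: the regular one, with trivial centralizer, and the subregular one, with centralizer $S_3$. The principal $\SL_2$ of $\SL_3(\C)$ and that of $\SO_4(\C)$ are subregular.

\subsection{Descent of parameters}

\begin{lemma}\label{lem:lang}
Let $\varphi$ be a discrete parameter over $L$, and let $E/L$ be cyclic of prime degree $\ell$. Suppose that some parameter $\varphi'\ne\varphi$ satisfies $\varphi'_E=\varphi_E$. Then $\ell$ divides both $|S_{\varphi_E}|$ and $|S_\varphi|$.
\end{lemma}

\begin{proof}
We may assume that $\varphi'_E=\varphi_E$ as homomorphisms. Let $Z=\Cent_{G^\vee}(\varphi_E)$, and let $w\in W_L$ generate $\Gal(E/L)$. Conjugation by $\varphi(w)$ is an automorphism $a$ of $Z$ with $a^\ell=1$. Its group of fixed points is the finite group $S_\varphi$. By \cite[Theorem 10.1]{Ste}, the map $x\mapsto x^{-1}a(x)$ sends $Z^\circ$ onto itself. Hence $S_\varphi\to\pi_0(Z)^a$ is onto. Since $|\pi_0(Z)^a|\equiv|\pi_0(Z)|\bmod\ell$, it suffices to show that $\ell$ divides $|\pi_0(Z)|$.

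Suppose that it does not. We have $\varphi'(w)=z\varphi(w)$ with $z\in Z$ and $z\,a(z)\cdots a^{\ell-1}(z)=1$. By Sylow's theorem in $\pi_0(Z)\rtimes\Z/\ell$, we can conjugate $\varphi'$ by $Z$ so that $z\in Z^\circ$. Then $z=x^{-1}a(x)$ for some $x\in Z^\circ$, and $\varphi'=x^{-1}\varphi x$. This is a contradiction.
\end{proof}

\subsection{Permutations of parameters}

\begin{definition}
A \emph{coherent family} over $F$ consists of a permutation $\beta=\beta_L$ of the bounded parameters over each finite extension $L$ of $F$, such that:
\begin{enumerate}
\item[(i)] $\beta$ fixes every non-discrete parameter;
\item[(ii)] $|S_{\beta\varphi}|=|S_\varphi|$ for all $\varphi$;
\item[(iii)] $(\beta\varphi)_E=\beta(\varphi_E)$ whenever $E/L$ is cyclic of prime degree.
\end{enumerate}
\end{definition}

\begin{proposition}\label{prop:rigid}
A coherent family is the identity in each of the following cases:
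\begin{enumerate}
\item[(a)] it fixes every discrete $\varphi$ with $S_\varphi\ne1$;
\item[(b)] $q$ is not an odd power of $2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\varphi$ be discrete over $L$, and put $D=\varphi(W_L)$ and $\varphi'=\beta\varphi$. We prove $\varphi'=\varphi$ by induction on $|D|$, for all $L$ at once.

Suppose that $D=1$. Then $\varphi$ is the regular or the subregular $\SL_2$, and $|S_\varphi|$ is $1$ or $6$. Choose a Galois extension $E/L$ with $\varphi'(W_E)=1$. It is solvable, so $\varphi'_E=\beta(\varphi_E)$. This parameter is discrete and trivial on $W_E$, so it equals $\varphi_E$ by (ii). We may thus assume that $\varphi'$ and $\varphi$ agree on $\SL_2(\C)$. Then $\varphi'(W_L)\subset S_\varphi$, and by (ii) this subgroup is central in $S_\varphi$. Hence it is trivial.

Now let $D\ne1$, and suppose that $\varphi'\ne\varphi$. Call $E/L$ \emph{critical} if it is cut out by a normal subgroup of prime index in $D$. For such $E$ we have $\varphi'_E=\beta(\varphi_E)=\varphi_E$, by induction or by (i). Lemma \ref{lem:lang} gives
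\begin{equation}\label{eq:divides}
[E:L]\ \text{ divides }\ |S_{\varphi_E}|\ \text{ and }\ |S_\varphi|\qquad\text{for every critical }E .
\end{equation}
A critical extension exists because $D$ is solvable. So $S_\varphi\ne1$, which settles case (a). We treat case (b) in four steps.

\emph{Step 1: $D^{\ab}$ is cyclic.} Otherwise every element of $W_L$ lies in $W_E$ for some critical $E$. Then $\std\circ\varphi$ and $\std\circ\varphi'$ have the same character, contrary to (A1).

\emph{Step 2: $\varphi|_{\SL_2(\C)}$ is not subregular.} Otherwise $D\subset S_3$, and $D$ has prime order since $S_\varphi\ne1$. Let $E$ be the critical extension. Then $\varphi'$ has the same $\SL_2$, and it is given on $W_L$ by a homomorphism $\Gal(E/L)\to S_3$. This homomorphism is non-trivial by (ii). All such homomorphisms are conjugate in $S_3$, so $\varphi'=\varphi$.

\emph{Step 3: $3$ does not divide $|D^{\ab}|$.} Otherwise there is a unique critical cubic extension $E$. By \eqref{eq:divides} and (A2), $\varphi$ is an irreducible representation $r$ into $\SL_3(\C)$, and $\varphi_E$ is discrete. Thus $r_E$ is irreducible too. By Step 2, $r$ is trivial on $\SL_2(\C)$.

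If $|D^{\ab}|$ were even, $r$ would be self-dual by \eqref{eq:divides} and (A2). Then $D\subset\SO_3(\C)$ would be $A_4$ or $S_4$, and $6$ would not divide $|D^{\ab}|$. So $D$ has no quotient of order $2$.

If $r$ were imprimitive, $D$ would therefore permute three lines through a quotient of order $3$, and $r_E$ would be reducible. So $D$ is primitive and solvable. By \cite{Bli}, its projective image is $\F_3^2\rtimes Q$, where $Q$ is $\Z/4$, the quaternion group, or $\SL_2(\F_3)$. The first two have a quotient of order $2$. In the third case every normal subgroup of prime power order lies in $\F_3^2$. The quotient by wild inertia then maps onto $A_4$, although it must be metacyclic. This is a contradiction.

\emph{Step 4.} By \eqref{eq:divides} and (A2), $D^{\ab}$ is now a cyclic $2$-group. There is a unique critical extension $E$, it is quadratic, and $\varphi$ takes values in $\SO_4(\C)$. The two projections of $\varphi$ to $\PGL_2(\C)$ have finite centralizer. Each is either non-trivial on $\SL_2(\C)$ and trivial on $W_L$, or has as its image a dihedral group, $A_4$ or $S_4$. By Step 2, at least one is of the second kind.

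The group $S_4$ does not occur. Indeed, an $S_4$-extension of $L$ forces $p=2$, with tame quotient $S_3$. The residue field of $L$ then has order $\equiv-1\bmod3$, so that $q$ is an odd power of $2$. Since $D^{\ab}$ is a cyclic $2$-group, a projection of the second kind is therefore dihedral of order $2m$, with $m\ge3$ odd, and it maps $W_E$ onto the rotations.

It follows that $\varphi(W_E)$ lies in a torus and contains an element $x\ne1$ of odd order. Both the image and the centralizer of $\varphi_E$ lie in $\Cent_{G^\vee}(x)$, which is $T^\vee$, $\GL_2(\C)$ or $\SL_3(\C)$. In these groups every centralizer has one or three components. So $|S_{\varphi_E}|$ is odd, contrary to \eqref{eq:divides}.
\end{proof}

\subsection{Three examples}

\begin{proposition}\label{prop:octa}
If $q$ is an odd power of $2$, there is a coherent family with $\beta_F\ne\mathrm{id}$ that moves only parameters with $|S_\varphi|=2$.
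\end{proposition}

\begin{proof}
Let $B=\F_2^2$ and $S_4=B\rtimes S_3\subset\PGL_2(\C)$. Let $\Delta\subset\SO_4(\C)$ be the preimage of
\[
S_4\times_{S_3}S_4=B^2\rtimes S_3\subset\PGL_2(\C)^2,
\]
and let $z$ be the central involution of $\SO_4(\C)$. The element $z$ is a commutator in a quaternion subgroup of $\Delta$, so $\Delta^{\ab}=(B^2\rtimes S_3)^{\ab}$ has order $2$. The centralizer of $\Delta$ in $G^\vee$ is $\langle z\rangle$. The normalizer of $\Delta$ therefore lies in $\SO_4(\C)$. It equals $\Delta$, because $S_4$ is self-normalizing in $\PGL_2(\C)$ and the diagonal is self-normalizing in $S_3\times S_3$.

Let $\epsilon\colon\Delta\to\langle z\rangle$ be the non-trivial homomorphism. Then $b(g)=g\,\epsilon(g)$ is an automorphism of $\Delta$ of order $2$ that commutes with inner automorphisms. Put $\beta\varphi=b\circ\varphi$ if $\varphi(W_L)=\Delta$, and $\beta\varphi=\varphi$ if $\varphi(W_L)$ is not conjugate to $\Delta$. This is well defined on conjugacy classes, and (i) and (ii) are clear.

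Let $E/L$ be cyclic. If $\varphi(W_L)=\Delta$, then $\varphi(W_E)$ is $\Delta$ or $\ker\epsilon$, and $b$ is trivial on $\ker\epsilon$. If $\varphi(W_E)=\Delta$, then $\varphi(W_L)$ normalizes $\Delta$ and so equals it. This proves (iii).

Next, $b\circ\varphi\ne\varphi$ when $\varphi(W_L)=\Delta$. Take $x\in\SL_2(\C)$ of order $8$ above $S_4$, and let $g\in\Delta$ be the image of $(x,x)$. Then $g$ and $b(g)=gz$ have traces $2$ and $-2$ on the $4$-dimensional summand of $\std$. Their traces on the $3$-dimensional summand are equal.

It remains to realize $\Delta$ over $F$. As $q\equiv-1\bmod3$, there is a tame $S_3$-extension of $F$, which makes $B$ a Galois module. By the Euler characteristic formula, $|H^1(F,B)|\ge4$. Each class gives a homomorphism $W_F\to S_4$. Among three non-zero classes, two have the same obstruction in $H^2(F,\mu_2)=\Z/2$ to lifting to $\SL_2(\C)$. These two classes are linearly independent over $\F_2$. Since $B$ is absolutely irreducible and $H^1(S_3,B)=0$, they define a surjection $W_F\to B^2\rtimes S_3$. The obstruction to lifting it to $\SO_4(\C)$ is the sum of the two obstructions, which is zero. Any lift has image $\Delta$, because $z$ is a central commutator.
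\end{proof}

\begin{lemma}\label{lem:coxeter}
Let $L$ be a non-archimedean local field of any characteristic, with residue field of order $q_L\ge4$. There are two distinct tame parameters over $L$ that are trivial on $\SL_2(\C)$, have trivial centralizer, and have the same adjoint $L$-factor and adjoint conductor.
\end{lemma}

\begin{proof}
Let $w$ be a Coxeter element and $n\in G^\vee$ a lift of it. Identify $X^*(T^\vee)$ with $\Z[\zeta]$, where $w$ acts by a primitive sixth root of unity $\zeta$. The group $\{t\in T^\vee: w(t)=t^{q_L}\}$ is dual to $\Z[\zeta]/(\zeta-q_L)$, so it is cyclic of order $m=q_L^2-q_L+1\ge13$. Let $t$ be a generator. The roots have norm $1$ or $3$ in $\Z[\zeta]$, so none is trivial on $t$, and $\Cent_{G^\vee}(t)=T^\vee$.

Let $\varphi_t$ send a fixed generator of tame inertia to $t$, and a fixed Frobenius element to $n$. Its centralizer is $(T^\vee)^w$, which is trivial because $\zeta-1$ is a unit. Its adjoint conductor is $12$, and its adjoint $L$-factor depends only on $w$.

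Suppose that a Weyl element carries $t$ to another generator. Since $t$ has trivial stabilizer, this element commutes with $w$, so it lies in $\langle w\rangle$. Each conjugacy class thus contains at most six generators. As $m=13$ or $m\ge21$, there are more than six generators.
\end{proof}

The last example is well known; compare \cite{GR}.

\begin{lemma}\label{lem:natural}
There is a parameter $\varphi_\natural\colon W_{\Q_2}\to G^\vee$ such that $\std\circ\varphi_\natural$ is irreducible.
\end{lemma}

\begin{proof}
The group $G^\vee$ contains $A\rtimes C$, with $A=\F_2^3$ and $C=\Z/7\rtimes\Z/3$. Here $A$ acts on $\std$ by its seven non-trivial characters, which $C$ permutes transitively. We have $C\simeq\Gal(\Q_2(\mu_7,2^{1/7})/\Q_2)$, and $H^1(\Q_2,A)\ne0$ by the Euler characteristic formula. As $A$ is irreducible and $H^1(C,A)=0$, a non-zero class gives a surjection $W_{\Q_2}\to A\rtimes C$.
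\end{proof}

\section{Automorphic representations of $\rG_2$}

We have $S_{\varphi_\natural}=1$. By (A3) and (A4), the packet of $\varphi_\natural$ consists of one generic supercuspidal representation $\pi_\natural$, whose character is stable. The packet $\Pi^H_{\varphi_\natural}$ also consists of one supercuspidal representation $\Sigma_\natural$, since its parameter for $\SO_8$ is $1\oplus\std\circ\varphi_\natural$. Fix an idempotent $e$ in the Hecke algebra of $G(\Q_2)$ that has rank one on $\pi_\natural$ and kills every other irreducible representation.

In this section $k$ is a totally imaginary number field, and $R$ is a non-empty finite set of places with completion $\Q_2$. We only use extensions of $k$ in which $R$ splits completely, and we again write $R$ for the set of places above it.

Let $c=(c_v)$ be a family of semisimple classes in $G^\vee$, taken up to finitely many places. Let $\cA(k,c)$ be the sum of the cuspidal automorphic representations of $G(\A_k)$ that have Satake parameters $c$ and component $\pi_\natural$ at each place of $R$. Let $\cA^H(k,c)$ be the sum of the cuspidal representations of $H(\A_k)$ whose Satake parameters are the images of $c$. The base change of $c$ to an extension $K$ is written $c_K$.

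\subsection{Trace formulas}

\begin{lemma}\label{lem:tf}
Let $f=\bigotimes f_v$ be a test function on $G(\A_k)$ with $f_u=e$ for all $u\in R$.
\begin{enumerate}
\item There is $\tilde f=\bigotimes\tilde f_v$ on $H(\A_k)\rtimes\theta$, with $\tilde f_v\rightsquigarrow f_v$ for all $v$, such that
\[
\tr\bigl(f\mid\cA(k,c)\bigr)=\tr\bigl(\tilde f\mid\cA^H(k,c)\bigr)\qquad\text{for every }c .
\]
\item Let $K/k$ be cyclic with generator $\sigma$. Let $\tilde f=\bigotimes\tilde f_v$ on $G(\A_K)\rtimes\sigma$ satisfy $\tilde f_v\rightsquigarrow f_v$ for all $v$, and $\tilde f_u=e\otimes\dots\otimes e$ for $u\in R$. Then
\[
\tr\bigl(\tilde f\mid\cA(K,c_K)\bigr)=\sum_{c':\ c'_K=c_K}\tr\bigl(f\mid\cA(k,c')\bigr).
\]
\end{enumerate}
Both identities hold separately for each archimedean infinitesimal character.
\end{lemma}

\begin{proof}
For each of the three twisted spaces of \S\ref{sec:transfer}, the discrete part of the trace formula has a stabilization
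\[
I_{\mathrm{disc}}(\tilde f)=\sum_{G'}\iota(G')\,S^{G'}_{\mathrm{disc}}(\tilde f^{G'}),
\]
where $G'$ runs over the elliptic endoscopic data. It holds separately for each infinitesimal character and each system of Hecke eigenvalues \cite[X.8.1]{MW}. By the formula in \cite[VI.5.1]{MW}, the principal datum has coefficient $1$. Indeed, for $G$ and for base change every factor of that formula is trivial. For triality the only non-trivial factors are $|Z(H^\vee)|=4$ and $|Z(H^\vee)/(Z(H^\vee)\cap G^\vee)|^{-1}=1/4$.

The orbital integrals of $e$ vanish at non-elliptic regular elements, and on the elliptic set they are given by $\overline{\Theta_{\pi_\natural}}$. This function is stable, so the transfer of $e$ to every non-principal datum is zero. By (B1), the same holds for $e\otimes\dots\otimes e$.

In (1), choose $\tilde f_v$ for $v\notin R$ by Lemma \ref{lem:surj}, and equal to the unit almost everywhere. For $u\in R$, let $\tilde f_u$ be a supercuspidal function that has twisted trace $1$ on $\widetilde\Sigma_\natural$ and kills every other irreducible representation. It is cuspidal, and its elliptic orbital integrals are proportional to the complex conjugate of the twisted character of $\widetilde\Sigma_\natural$. By (B3), that character is the transfer of $\Theta_{\pi_\natural}$. By (B2), the non-principal transfers of $\tilde f_u$ vanish, and $\tilde f_u$ transfers to a multiple of $e$. Comparing traces shows that the multiple is $1$.

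So in all three formulas only the term $S^G_{\mathrm{disc}}(f)$ survives on the right. On the left, the supercuspidal component at $R$ leaves only the trace on cusp forms. Finally, by (A1) the family $c$ is determined by its image in $H^\vee$.
\end{proof}

\subsection{Multiplicities}
Let $\Pi$ be a globally generic cuspidal representation of $G(\A_k)$ with $\Pi_u\simeq\pi_\natural$ for $u\in R$. We recall its liftings; see \cite{GRS1,GRS2,GS2} and \cite[\S\S2--4]{Tak1}.

The theta lift of $\Pi$ to $\PGSp_6$ contains a globally generic representation $\Xi$. The theta lift of $\Xi$ to $H$ contains a globally generic representation $\Sigma$. Both are cuspidal, since their components at $R$ are supercuspidal. The restriction of $\Xi$ to $\Sp_6$ transfers to a self-dual representation $\tau=\tau(\Pi)$ of $\GL_7(\A_k)$ with trivial central character. At each finite place, $\tau_v$ has parameter $\std\circ\varphi_{\Pi_v}$. In particular $\tau$ is supercuspidal at $R$, hence cuspidal. The restriction of $\Sigma$ to $\SO_8$ has Arthur parameter $1\boxplus\tau$. Where $\Pi_v$ is unramified, so is $\Sigma_v$, and its Satake parameter is the image of that of $\Pi_v$.

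Fix a finite place $v_0\notin R$. We call $\Pi$ \emph{adapted} if, in addition, $\Pi_{v_0}$ is tempered and $\Pi_v$ is unramified at all finite $v\notin R\cup\{v_0\}$. We write $c(\Pi)$ for its family of Satake parameters.

\begin{proposition}\label{prop:mult}
Let $\Pi$ be adapted, and let $\varphi$ be the parameter of $\Pi_{v_0}$. Then
\[
\cA(k,c(\Pi))\simeq V_\varphi\otimes\Pi^{v_0}.
\]
At every place $v\notin R\cup\{v_0\}$, finite or complex, $\Pi_v$ is an irreducible principal series, and $\std\circ\varphi_{\Pi_v}$ is the parameter of $\tau_v$.
\end{proposition}

\begin{proof}
Put $c=c(\Pi)$, and let $P_v$ be Xu's local packet containing $\Sigma_v$. At $v_0$ it is $\Pi^H_\varphi$, and at $R$ it is $\{\Sigma_\natural\}$.

At any other place, $P_v$ consists of the constituents of a principal series. The inducing character $\chi_v$ is unramified if $v$ is finite. Its parameter lifts that of $1\boxplus\tau_v$, so we may take it with values in $\Spin_7(\C)$. The exponents of $\tau_v$ have absolute value less than $1/2$ \cite{JS}, and each root of $H^\vee$ is a sum of two weights of the standard representation. So $\chi_v\circ\alpha^\vee$ has exponent of absolute value less than $1$ for every coroot $\alpha^\vee$. As $H$ is adjoint, the principal series is irreducible \cite{Kat,Duf}. Thus $P_v=\{\Sigma_v\}$. At every place, then, each member of $P_v$ is invariant under the outer automorphism coming from $\mathrm O_8$.

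The parameter $1\boxplus\tau$ has trivial component group and summands of odd dimension. Xu's multiplicity formula \cite{Xu2} therefore takes the following form. The part of the discrete spectrum of $H$ with this parameter is the direct sum of the representations $\Sigma'\otimes\omega$, each taken once. Here $\Sigma'$ runs over $\bigotimes_vP_v$, and $\omega$ runs over the id\`ele class characters with $\omega^2=1$, composed with the similitude character. The formula is stated modulo the outer automorphism at each place, which makes no difference here.

The image of $\Sigma'\otimes\omega$ under a half-spin representation has the Satake parameters of $\omega\boxplus(\tau\otimes\omega)$. By \cite{JS}, only $\omega=1$ contributes to $\cA^H(k,c)$. So $\cA^H(k,c)$ is the multiplicity-free sum of the members of $\bigotimes_vP_v$.

This space is stable under $S_3$, because $S_3$ fixes $c$. Hence $\Sigma_v$ is $S_3$-invariant at the complex places too. For complex $v$, order the torsion-free group of characters of $\C^\times$. The Weyl orbit of $\chi_v$ has a unique dominant member, which must be fixed by $S_3$. So for every $v\notin R\cup\{v_0\}$ we may take the parameter of $\chi_v$ with values in $T^\vee$. Let $I_v$ be the principal series of $G(k_v)$ with this parameter. It is irreducible, by the same bound on exponents.

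Each summand of $\cA^H(k,c)$ is $S_3$-invariant and occurs once, so it is preserved by the action of $S_3$ on automorphic forms. Characters of $S_3$ are trivial on $\theta$. Therefore $\theta$ acts on each summand by the tensor product of the local extensions in (B1) and (B3). Lemma \ref{lem:tf}(1) now gives
\[
\tr\bigl(f\mid\cA(k,c)\bigr)=\Theta_\varphi(f_{v_0})\prod_{v\notin R\cup\{v_0\}}\tr I_v(f_v),
\]
where $f_v$ is arbitrary for $v\notin R$. For each infinitesimal character, the left side is the character of an admissible representation. By linear independence of characters, $\cA(k,c)$ is the tensor product of $V_\varphi$, the copies of $\pi_\natural$ and the $I_v$. Since it contains $\Pi$, we have $I_v\simeq\Pi_v$.
\end{proof}

\subsection{Global base change}

\begin{lemma}\label{lem:bc}
Let $\Pi$ be adapted. Let $k'/k$ be cyclic of prime degree, split at $R$, with one place above $v_0$. There is an adapted representation $\Pi'$ over $k'$ whose parameter at each place is the restriction of the parameter of $\Pi$ at the place below.
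\end{lemma}

\begin{proof}
Let $\tau'$ be the base change of $\tau(\Pi)$ \cite[Chapter 3]{AC}. It is self-dual with trivial central character, and it is cuspidal because of its components at $R$. By \cite{GRS3}, it is the transfer of a globally generic cuspidal representation of $\Sp_6(\A_{k'})$. By Proposition \ref{prop:mult}, all local parameters of $\tau'$ factor through $G^\vee$, so they lift to $\Spin_7(\C)$. Their root numbers are thus $1$ \cite{Del}, and the representation of $\Sp_6$ has trivial central character \cite{Lap}. It therefore occurs in the restriction of a globally generic cuspidal representation $\Xi'$ of $\PGSp_6(\A_{k'})$.

Let $\Lambda$ be the spin lift of $\Xi'$ to $\GL_8$ \cite{GS2,CG}. It is obtained by theta lifting, triality and \cite{CKPSS}, so it is an isobaric sum of distinct self-dual cuspidal representations. At almost every place, its Satake parameter is that of $1\boxplus\tau'$ up to sign. The partial $L$-function of $\Lambda\times\Lambda$ therefore has a double pole at $s=1$, and $\Lambda$ has two summands.

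For $u\in R$, the representation $\Xi'_u$ and the theta lift of $\pi_\natural$ lie above the same singleton packet of $\Sp_6$. They therefore differ by a quadratic twist. By \cite[Main Theorem (vi)]{GS2}, the parameter of $\Lambda_u$ is a twist of $1\oplus\std\circ\varphi_\natural$. So the summands of $\Lambda$ have degrees $1$ and $7$. After twisting $\Xi'$ by a quadratic character, we may assume that the first summand is trivial.

The partial spin $L$-function of $\Xi'$ then has a pole at $s=1$. By \cite{GJ}, the theta lift of $\Xi'$ to $G$ contains a globally generic cuspidal representation $\Pi'$. At each finite place $w$, the parameter of $\tau'_w$ is $\std\circ\varphi_{\Pi'_w}$, by the definition of the Gan--Savin correspondence. Base change for $\GL_7$ restricts parameters \cite[Lemma VII.2.6]{HT}, so (A1) gives the assertion at the finite places. In particular $\Pi'$ is adapted. Proposition \ref{prop:mult} and (A1) then give the assertion at the complex places.
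\end{proof}

\begin{lemma}\label{lem:fibre}
Let $\Pi$ be adapted, put $c=c(\Pi)$, and let $K/k$ be cyclic and split at $R$. If $\cA(k,c')\ne0$ and $c'_K=c_K$, then $c'=c$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:tf}(1), $\cA^H(k,c')\ne0$. Restricting to $\SO_8$ and applying \cite{Art}, we get an isobaric representation $\Lambda$ of $\GL_8(\A_k)$ with Satake parameters $x'_v=1\oplus\std(c'_v)$. Its base change to $K$ is $1\boxplus\tau_K$, and $\tau_K$ is cuspidal. The base change of a cuspidal representation is a sum of cuspidal representations of equal degree. Hence $\Lambda=\chi_1\boxplus(\tau\otimes\chi_2)$ for characters $\chi_1,\chi_2$ of $\Gal(K/k)$, by \cite[Chapter 3, Theorem 3.1]{AC}.

The representation $\Lambda$ is self-dual. Since $\tau_K$ is cuspidal, no non-trivial character of $\Gal(K/k)$ fixes $\tau$ under twisting. So $\chi_1^2=\chi_2^2=1$. As $\Lambda$ has trivial central character, $\chi_1=\chi_2$. Thus $x'_v=\pm x_v$ for almost all $v$, where $x_v=1\oplus\std(c_v)$.

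The representation $X=1\oplus\std$ of $G^\vee$ satisfies $\bigwedge^3X\oplus X\simeq X\otimes X$, because $\bigwedge^3\std\simeq\mathrm{Sym}^2\std\oplus\std$. So every power $y$ of $x_v$ or $x'_v$ satisfies
\[
\tr\textstyle\bigwedge^3y+\tr y=(\tr y)^2 .
\]
Replacing $y$ by $-y$ changes the sign of the left side only. Hence, if $x'_v=-x_v$, all odd powers of $x_v$ have trace zero. In either case $x'_v$ is conjugate to $x_v$, and $c'_v=c_v$ by (A1).
\end{proof}

\subsection{Globalization}
The next proof follows \cite[Theorem 16.3.2]{SV} and \cite[Appendix A]{ILM}. We include it because we need control of the ramification.

\begin{lemma}\label{lem:glob}
Every generic discrete series representation $\pi$ of $G(k_{v_0})$ is the component at $v_0$ of an adapted representation.
\end{lemma}

\begin{proof}
Fix a generic character $\psi$ of $U(k)\backslash U(\A_k)$. We choose smooth $(U,\psi_v)$-equivariant functions $h_v$ on $G(k_v)$, compactly supported modulo $U(k_v)$, as follows.
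\begin{itemize}
\item The representation $\pi$ embeds in $L^2(U(k_{v_0})\backslash G(k_{v_0}),\psi_{v_0})$ \cite[\S6.3]{SV}. Take $h_{v_0}$ not orthogonal to it.
\item For $u\in R$, take a non-zero Whittaker function of $\pi_\natural$.
\item At any other finite place, take a hyperspecial subgroup $J_v$ such that $\psi_v$ is trivial on $U(k_v)\cap J_v$, the standard one for almost all $v$. Let $h_v$ be right $J_v$-invariant, supported on $U(k_v)J_v$, with $h_v(1)=1$.
\item Let $h_\infty\ne0$ be supported in $U(k_\infty)\Omega$, where $\Omega$ is a small compact neighbourhood of $1$.
\end{itemize}
Let $h=\bigotimes h_v$ and $Ph(g)=\sum_{\gamma\in U(k)\backslash G(k)}h(\gamma g)$. This function is square-integrable and cuspidal. A cuspidal representation $\Pi$ that is not orthogonal to it is globally generic, equals $\pi_\natural$ at $R$, and is unramified at the finite places outside $R\cup\{v_0\}$.

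Let $z$ be an element of the Bernstein centre at $v_0$. When we unfold $\langle zPh,Ph\rangle$, the cosets $U(k)\gamma$ that contribute have representatives in a compact subset of $G(\A_k)$, so they are finite in number. As $\Omega$ shrinks, only those with $\gamma\in U(k_\infty)$ remain. Hence, with $h_\infty$ suitably scaled,
\begin{equation}\label{eq:poincare}
\langle zPh,Ph\rangle=\langle zh_{v_0},h_{v_0}\rangle\qquad\text{for all sufficiently small }\Omega .
\end{equation}

Write $x(\cdot)$ for the supercuspidal support. The function $h_{v_0}$ meets finitely many Bernstein components. In these, the supports of the unitary representations have compact closure $X$. The Bernstein centre restricts to a dense subalgebra of $C(X)$, by the Stone--Weierstrass theorem. So \eqref{eq:poincare} says that the spectral measure of $Ph$ on $X$ tends weakly to that of $h_{v_0}$. The latter has an atom at $x(\pi)$. Thus there are representations $\Pi$ as above with $x(\Pi_{v_0})$ arbitrarily close to $x(\pi)$.

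We show that $\Pi_{v_0}\simeq\pi$ once the supports are close enough. A generic irreducible representation is determined by its support, and our components contain finitely many discrete series representations. So we may suppose that $\Pi_{v_0}$ is not square-integrable. It is then a subquotient of some $\ii_P^G(\delta\otimes\chi_\lambda)$ and has the parameter of $\delta\otimes\chi_\lambda$. Here $P$ is proper, $\delta$ is a unitary discrete series representation, and $\lambda$ is real. The exponents of $\tau(\Pi)_{v_0}$ are the numbers $\langle\mu,\lambda\rangle$, for $\mu$ a weight of $\std$. By \cite{MS},
\[
|\langle\mu,\lambda\rangle|\le\tfrac12-\tfrac1{50}.
\]
In our components, the supports of all $\delta\otimes\chi_\lambda$ subject to this bound form a compact set $Y$. It suffices to show that $x(\pi)\notin Y$.

Suppose that $x(\pi)=x(\delta\otimes\chi_\lambda)\in Y$. For the infinitesimal parameter of a bounded parameter, the eigenvalues of Frobenius on $\std$ have absolute values in $q_{v_0}^{\Z/2}$. Apply this to $\pi$ and to $\delta$. By (A3), every $\langle\mu,\lambda\rangle$ lies in $\frac12\Z$, so $\lambda=0$. Then $\pi$ is the generic constituent of $\ii_P^G\delta$, which is not square-integrable. This is a contradiction.
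\end{proof}

\section{Galois descent of $L$-packets}

In this section we prove Theorem \ref{thm:descent}. Uniqueness is clear, because $\widetilde V$ is semisimple and its character is prescribed. All $\Gamma$-invariant generic characters of $U(E)$ are conjugate under the $F$-points of the split torus, so it suffices to consider one of them.

\subsection{Non-discrete parameters}\label{sec:induced}
Suppose that $\varphi$ is not discrete. It then comes from a bounded parameter of a Levi subgroup $M\simeq\GL_2$. For $F\subset L\subset E$, let $\pi_L$ be the corresponding tempered representation of $M(L)$. By (A3), $V_{\varphi_L}=\ii_P^G\pi_L$.

The group $\Gamma$ acts on the Whittaker model of $\pi_E$ by $W\mapsto W\circ\sigma^{-1}$. With this action, $\pi_E$ and $\pi_{E^\sigma}$ satisfy the Shintani identity for each $\sigma$; see \cite[Chapter 1, \S6]{AC} and \cite[Lemma VII.2.6]{HT}. Give $\ii_P^G\pi_E$ the induced action. Then \eqref{eq:shintani} follows from (B1). The Jacquet integral is a non-zero $\Gamma$-invariant Whittaker functional. This proves the theorem for such $\varphi$.

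The same argument applies to a principal series that is not necessarily unitary, and to a cyclic \'etale algebra $E$. The natural action on the base-changed principal series fixes the Whittaker functional and satisfies the Shintani identity.

\subsection{Discrete parameters and nilpotent Galois groups}\label{sec:nilpotent}
Suppose that $\varphi$ is discrete and $\Gamma$ is nilpotent.

We first globalize the fields. Let $k_1$ be an imaginary quadratic field in which $2$ and $p$ split, and take distinct places $u_1\mid2$ and $v_1\mid p$. Let $\widetilde E$ be the Galois closure of $E$ over $\Q_p$. By weak approximation and Krasner's lemma, there is a Galois extension $K_1/k_1$ that splits completely at $u_1$ and has completion $\widetilde E$ at a place above $v_1$. View $\Gal(\widetilde E/F)$ and $\Gal(\widetilde E/E)$ inside the decomposition group of that place, and let $k$ and $K$ be their fixed fields. Then $\Gal(K/k)=\Gamma$, and $k$ has a place $v_0$ with $k_{v_0}=F$ and $K\otimes_kk_{v_0}=E$. Let $R$ be the set of places above $u_1$.

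By Lemma \ref{lem:glob}, there is an adapted $\Pi$ whose component at $v_0$ is the generic member of $\Pi_\varphi$. Put $c=c(\Pi)$. As $\Gamma$ is nilpotent, every intermediate field $k'$ is reached from $k$ by a tower of cyclic extensions of prime degree. Lemma \ref{lem:bc} gives an adapted $\Pi_{k'}$ whose local parameters are the restrictions of those of $\Pi$.

The space $\cA(K,c_K)$ is stable under $\Gamma$. By Proposition \ref{prop:mult}, it is isomorphic to $V_{\varphi_E}\otimes\Pi_K^{v_0}$. So the irreducible generic representation $\Pi_K^{v_0}$ is $\Gamma$-invariant. Fix a $\Gamma$-invariant generic character of $U(K)\backslash U(\A_K)$, and let $\Gamma$ act on $\Pi_K^{v_0}$ through its Whittaker model. Then
\[
\widetilde V=\Hom_{G(\A_K^{v_0})}\bigl(\Pi_K^{v_0},\,\cA(K,c_K)\bigr)
\]
is a representation of $G(E)\rtimes\Gamma$ that extends $V_{\varphi_E}$.

The global Whittaker coefficient is a non-zero $\Gamma$-invariant functional on $\widetilde V\otimes\Pi_K^{v_0}$. It is the product of Whittaker functionals on the two factors. The second is $\Gamma$-invariant by construction, so the first is too.

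Let $\sigma\in\Gamma$ and $k'=K^\sigma$. Apply Lemma \ref{lem:tf}(2) to $K/k'$. By Lemma \ref{lem:fibre}, only the family $c_{k'}$ contributes on the right. By Proposition \ref{prop:mult} over $k'$, the identity reads
\[
\tr\widetilde V(\tilde f_{v_0})\prod_{v\ne v_0}\tr\Pi_{K,v}(\tilde f_v)
=\Theta_{\varphi_{E^\sigma}}(f_{v_0})\prod_{v\ne v_0}\tr\Pi_{k',v}(f_v).
\]
Here $v$ runs over the places of $k'$, and $\Pi_{K,v}=\bigotimes_{w\mid v}\Pi_{K,w}$ carries the action of $\sigma$ that fixes its Whittaker functional.

At $v\in R$, both factors equal $1$. At every other $v\ne v_0$, the representations are irreducible principal series related by base change, so the factors are equal by \S\ref{sec:induced}. We can choose the $\tilde f_v$ so that these factors are non-zero. Cancelling them gives $\tr\widetilde V(\tilde f_{v_0})=\Theta_{\varphi_{E^\sigma}}(f_{v_0})$ for every $\tilde f_{v_0}$. By (B1), this is \eqref{eq:shintani}.

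Together with \S\ref{sec:induced}, this proves Theorem \ref{thm:descent} for all bounded $\varphi$ when $\Gamma$ is nilpotent.

\subsection{Arbitrary Galois groups}
Let $\Theta^*$ be the function on the regular elements of $G(E)\rtimes\Gamma$ given by the right side of \eqref{eq:shintani}. By the naturality in (A3), it is invariant under conjugation, and $\Gamma$ permutes $\Pi_{\varphi_E}$. By the cyclic case, the restriction of $\Theta^*$ to $G(E)\sigma$ is a linear combination of the twisted characters of the $\sigma$-invariant members of $\Pi_{\varphi_E}$. These twisted characters are linearly independent.

Let $\pi\in\Pi_{\varphi_E}$, with stabilizer $\Gamma_\pi$. Choose a finite central extension $\widetilde\Gamma_\pi$ of $\Gamma_\pi$ such that $\pi$ extends to $G(E)\rtimes\widetilde\Gamma_\pi$. For $\tilde\sigma\in\widetilde\Gamma_\pi$ above $\sigma$, let $m_\pi(\tilde\sigma)$ be the coefficient of $\delta\mapsto\Theta_\pi(\delta\tilde\sigma)$ in $\delta\mapsto\Theta^*(\delta\sigma)$. Then $m_\pi$ is a class function on $\widetilde\Gamma_\pi$.

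\begin{lemma}\label{lem:brauer}
The function $m_\pi$ is the character of a representation $M_\pi$ of dimension $\dim\rho_\pi$.
\end{lemma}

\begin{proof}
A nilpotent subgroup of $\widetilde\Gamma_\pi$ has nilpotent image $\Gamma'$ in $\Gamma$. By the theorem for $E/E^{\Gamma'}$, the restriction of $m_\pi$ to this subgroup is the character of $\Hom_{G(E)}(\pi,V_{\varphi_E})$. By Brauer's characterization of characters, $m_\pi$ is a virtual character of degree $\dim\rho_\pi$. If the degree is $1$, then $|m_\pi|=1$ everywhere. So $m_\pi$ has norm $1$ and is a character.

By (A2), the only other case is that $\varphi_E$ is discrete, $S_{\varphi_E}=S_3$ and $\dim\rho_\pi=2$. The three members of the packet are then $\Gamma$-invariant, since genericity and multiplicity in $V_{\varphi_E}$ distinguish them. Conjugation by $\varphi(W_F)$ defines a homomorphism $a\colon\Gamma\to\Aut(S_3)=S_3$. The group $S_{\varphi_{E^\sigma}}$ is the centralizer of $a(\sigma)$.

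We take elliptic norms in \eqref{eq:shintani} for $E/E^\sigma$. The twisted characters of the $\sigma$-invariant discrete series representations are orthogonal and have equal norms \cite[\S7.3]{Wal}. The elliptic inner product of $\Theta_{\varphi_{E^\sigma}}$ with itself is $|S_{\varphi_{E^\sigma}}|$. By (B2),
\[
\sum_{\pi'\in\Pi_{\varphi_E}}|m_{\pi'}(\tilde\sigma)|^2=C\,|S_{\varphi_{E^\sigma}}|
\]
for a constant $C$ that does not depend on $\varphi$. The same computation for the Steinberg parameter gives $C=1$. Two of the three terms equal $1$. Hence $|m_\pi(\tilde\sigma)|^2$ is $4$, $0$ or $1$ according as $a(\sigma)$ has order $1$, $2$ or $3$. Let $Q$ be the image of $a$. Then
\begin{equation}\label{eq:norms}
\langle m_\pi,m_\pi\rangle=4,\ 2,\ 2,\ 1\qquad\text{for }|Q|=1,\ 2,\ 3,\ 6\text{ respectively.}
\end{equation}

Let $N$ be the kernel of $\widetilde\Gamma_\pi\to Q$. On $N$ we have $|m_\pi|=2$, so $m_\pi/2$ restricts to a linear character of every nilpotent subgroup of $N$. As before, it follows that $m_\pi/2$ is a linear character $\lambda$ of $N$. It is invariant under conjugation by $\widetilde\Gamma_\pi$. Since $H^2(Q,\C^\times)=0$, it extends to a linear character $\tilde\lambda$ of $\widetilde\Gamma_\pi$.

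The part of $m_\pi$ lying over $\lambda$ is therefore $\tilde\lambda\nu$, where $\nu$ is a virtual character of $Q$ of degree $2$. For each of the four groups $Q$, the number $\langle\nu,\nu\rangle$ is at least the one in \eqref{eq:norms}, and equality forces $\nu$ to be a true character. Hence $m_\pi=\tilde\lambda\nu$ is a character.
\end{proof}

The kernel of $\widetilde\Gamma_\pi\to\Gamma_\pi$ acts on $\pi$ and on $M_\pi$ by inverse scalars. So $\pi\otimes M_\pi$ is a representation of $G(E)\rtimes\Gamma_\pi$. Induce it to $G(E)\rtimes\Gamma$, and let $\widetilde V$ be the sum of these induced representations over representatives of the $\Gamma$-orbits in $\Pi_{\varphi_E}$. Since $\Theta^*$ is invariant under conjugation, $\widetilde V$ has character $\Theta^*$. The assertion on Whittaker functionals can be checked on cyclic subgroups, where it is already known. This completes the proof of Theorem \ref{thm:descent}. \qed

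\section{Main results}

\subsection{List of properties of the LLC}\label{sec:properties}
Consider a system of correspondences over $F$. In this subsection, packets and the characters $\Theta_\varphi$ and $\Theta^s_\varphi$ are formed with respect to that system. Each property is required over every finite extension $L$ of $F$. For Levi subgroups and endoscopic groups we use the correspondences deduced from those for $\GL_1$, $\GL_2$ and $\GL_3$.

\begin{property}[Parabolic induction]\label{P1}
A representation $\pi$ is square-integrable if and only if $\varphi_\pi$ is discrete. Let $P$ be a proper parabolic subgroup with Levi factor $M$. Suppose that $\pi$ is the Langlands quotient of $\ii_P^G\delta$, or that $\delta$ is a unitary discrete series representation and $\pi\subset\ii_P^G\delta$. Then $\varphi_\pi$ is the composite of $\varphi_\delta$ with $M^\vee\hookrightarrow G^\vee$. If $\pi$ is tempered and generic, then $\rho_\pi$ is trivial.
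\end{property}

\begin{property}[Atomic stability]\label{P2}
For discrete $\varphi$, the character $\Theta_\varphi$ is stable. No non-zero linear combination of the characters of a proper subset of $\Pi_\varphi$ is stable.
\end{property}

\begin{property}[Base change]\label{P3}
Let $\varphi$ be discrete, and let $E/L$ be cyclic of prime degree with generator $\sigma$. Then $\Theta_\varphi\circ\cN$ is a linear combination of the twisted characters of the $\sigma$-invariant members of $\Pi_{\varphi_E}$.
\end{property}

\begin{property}[Endoscopy]\label{P4}
For discrete $\varphi$ and $1\ne s\in S_\varphi$, the character identity in (A4) holds, with the transfer factors of \cite{Tak1}.
\end{property}

The first two properties are taken from the list in \cite[\S10.1]{AX}. The third is a weak form of Theorem \ref{thm:descent}.

\subsection{Main result}

\begin{theorem}\label{thm:main}
Let $F$ be a finite extension of $\Q_p$, for any prime $p$.
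\begin{enumerate}
\item The Gan--Savin system has Properties \ref{P1}--\ref{P4}, and it is the only system that has them.
\item If $q$ is not an odd power of $2$, every system with Properties \ref{P1}--\ref{P3} has the same maps $\pi\mapsto\varphi_\pi$ as the Gan--Savin system. If $q$ is an odd power of $2$, there is a system with these properties whose map over $F$ is different.
\item There is a system with Properties \ref{P1}, \ref{P2} and \ref{P4} that satisfies the formal degree formula and whose maps $\pi\mapsto\varphi_\pi$ are not those of Gan--Savin. Likewise, over every field considered in \cite{AX}, the properties named in \cite[Theorem 10.2.1]{AX} do not determine the correspondence.
\end{enumerate}
\end{theorem}

\begin{proof}
The Gan--Savin system has Properties \ref{P1} and \ref{P4} by (A3) and (A4). It has Property \ref{P2} by (A4) and Lemma \ref{lem:atomic}, and Property \ref{P3} by Theorem \ref{thm:descent}.

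Consider a second system with Properties \ref{P1}--\ref{P3}, and mark its objects with a prime. Let $\varphi$ be discrete. By Lemma \ref{lem:atomic}, $\Theta'_\varphi$ is a linear combination of stable characters of discrete Gan--Savin packets. By Property \ref{P2}, only one of them occurs; call its parameter $\beta\varphi$. The coefficients of $\Theta'_\varphi$, like those of $\Theta_{\beta\varphi}$, are positive integers with minimum $1$. Hence
\[
\Theta'_\varphi=\Theta_{\beta\varphi},\qquad\Pi'_\varphi=\Pi_{\beta\varphi}.
\]
Summing the squares of the coefficients gives $|S_{\beta\varphi}|=|S_\varphi|$. Both systems partition the discrete series, so $\beta$ permutes the discrete parameters. For bounded non-discrete $\varphi$, Property \ref{P1} gives $\Pi'_\varphi=\Pi_\varphi$, and we put $\beta\varphi=\varphi$.

Let $\varphi$ be discrete over $L$, and let $E/L$ be cyclic of prime degree. By Theorem \ref{thm:descent}, $\Theta_{\beta\varphi}\circ\cN$ is a combination of twisted characters from $\Pi_{(\beta\varphi)_E}$. It is non-zero, because the generic member occurs with coefficient $1$. By Property \ref{P3}, it is also a combination of twisted characters from $\Pi'_{\varphi_E}=\Pi_{\beta(\varphi_E)}$. Linear independence gives $(\beta\varphi)_E=\beta(\varphi_E)$. So $\beta$ is a coherent family.

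The first assertion of (2) now follows from Proposition \ref{prop:rigid}(b). For the second, take the family of Proposition \ref{prop:octa} and define $\Pi'_\varphi=\Pi_{\beta\varphi}$, with the same enhancements. This system has Properties \ref{P1}--\ref{P3}.

Suppose that the second system also has Property \ref{P4}. For discrete $\varphi$ and $s\ne1$ in $S_\varphi$, the non-zero virtual characters $\Theta'^{\,s}_\varphi$ and $\Theta^s_\varphi$ are transfers of the same stable character, so they are equal. Hence $\beta$ fixes every discrete $\varphi$ with $S_\varphi\ne1$. By Proposition \ref{prop:rigid}(a), $\beta$ is the identity. Now $\Theta'^{\,s}_\varphi=\Theta^s_\varphi$ for all $s\in S_\varphi$, which gives $\rho'_\pi=\rho_\pi$ on the discrete series. Every other packet is a singleton or consists of two tempered representations, exactly one of which is generic \cite[\S3.4]{GS2}. There Property \ref{P1} determines the enhancements. This proves (1).

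For (3), take a finite extension $L$ of $F$ with $q_L\ge4$, and exchange the two singleton packets whose parameters are given by Lemma \ref{lem:coxeter}. Both parameters are supercuspidal and have trivial centralizer. So the exchange preserves Properties \ref{P1}, \ref{P2} and \ref{P4}. It also preserves the formal degree formula, since the absolute value of the adjoint $\gamma$-factor depends only on the adjoint $L$-factor and conductor.

The fields considered in \cite{AX} have $q\ge5$, so the same exchange can be made over them. Any bijection with the properties named in \cite[Theorem 10.2.1]{AX} keeps them afterwards, because none of those properties distinguishes between two supercuspidal parameters with trivial centralizer. (The construction in \cite{AX} uses Kaletha's correspondence for such parameters, but agreement with it is not among the listed properties.)
\end{proof}

\end{document}
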